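\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\vare}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Lem}{Lemma}[section]
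\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\begin{document}

\begin{center}
{\bfseries\Large Tail $\sigma$-field and Poisson boundary of multi-type\\[1mm]
branching processes with immigration\\[2mm]
under a first moment condition only}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the tail $\sigma$-field of an irreducible and aperiodic multi-type continuous state and continuous time branching process with immigration (CBI process). The branching mechanism is only required to have finite means. We assume neither second moments, nor the $x\log x$ condition, nor any regularity of the tails. If the process is supercritical and the immigration has a logarithmic moment, then, on the event of growth, the tail $\sigma$-field is generated by the Seneta--Heyde limit and by the limits of an explicit finite dimensional space of linear martingales, and these limits have a joint density. In all other cases with non-zero immigration it is trivial. This identifies the Poisson boundary and gives a necessary and sufficient condition for the Liouville property. The same description of the tail $\sigma$-field is proved for every supercritical, positively regular multi-type Galton--Watson process with finite means. Heavy tails can both lower and raise the dimension of the boundary.
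\end{abstract}

\section{Introduction}

A strong limit theorem for a branching process $(X_t)$ produces a random variable that can be read off from the population at arbitrarily late times. Such a variable is measurable with respect to the tail $\sigma$-field
\[
 \cT:=\bigcap_{t\geq0}\sigma(X_r:r\geq t),
\]
and a list of strong limit theorems is complete when its limits generate $\cT$. Knowing $\cT$ amounts to knowing the bounded space-time harmonic functions, and it tells exactly what a late population remembers about the initial one.

Our main object is a $d$-type CBI process. When its first moments are finite, it solves the equation
\begin{equation}\label{SDE}
\begin{split}
 \dd X_t={}&(\beta+\tB X_t)\,\dd t+\sum_{\ell=1}^d\sqrt{2c_\ell X_{t,\ell}}\,\dd W_{t,\ell}\,e_\ell\\
 &+\sum_{\ell=1}^d\iint z\,\ind_{\{w\leq X_{t-,\ell}\}}\,\widetilde N_\ell(\dd t,\dd z,\dd w)+\int r\,N_0(\dd t,\dd r),
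\end{split}
\end{equation}
see Barczy, Li and Pap \cite{BLP}. The driving noises are independent: $W_{\cdot,\ell}$ are Wiener processes, $\widetilde N_\ell$ are compensated Poisson measures with intensities $\dd t\,\mu_\ell(\dd z)\,\dd w$, and $N_0$ is a Poisson measure with intensity $\dd t\,\nu(\dd r)$. We write $s$ for the largest real part of an eigenvalue of $\tB$.

For supercritical multi-type Galton--Watson processes with finite variances, Kesten and Stigum \cite{KS} found an almost sure limit for each eigenvalue of the mean matrix whose squared modulus exceeds the Perron root, and mixed normal fluctuations for the other eigenvalues. Hoppe \cite{Hoppe} obtained a non-degenerate limit in the Perron direction assuming finite means only.

For irreducible CBI processes with $s>0$ and no immigration, Kyprianou, Palau and Ren \cite{KPR} proved that $\ee^{-st}X_t$ converges almost surely, and that the limit is non-trivial exactly under the $x\log x$ condition. Barczy, Palau and Pap \cite{BPP} added immigration. For a left eigenvector $v$ of $\tB$ whose eigenvalue satisfies $\Re\lambda\in(s/2,s)$, they also proved that $\ee^{-\lambda t}v\cdot X_t$ converges if the measures $\mu_\ell$ have a moment of order $s/\Re\lambda$ at infinity. They asked what happens for other vectors, and in the absence of this moment. Gaussian fluctuations were then studied in \cite{BPP2} and, for more general models with finite variances, in \cite{Yang,KKM}. None of these results shows that there are no further limits.

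Completeness is classical for one type. Lootgieter \cite{Loo} showed that, up to periodicity, the tail $\sigma$-field of a supercritical Galton--Watson process is generated by the limit of the normalized population. The Poisson boundary had been found earlier by Dubuc under a second moment condition. Kaimanovich and Woess \cite{KW} give an account of these results, and they suggest that a similar description should exist for finitely many types. The closest published multi-type result known to us is due to Mossel and Peres \cite{MP}. For Markov chains on regular trees, they showed that the type counts forget the root below the Kesten--Stigum threshold, by combining a central and a local limit theorem.

We solve the multi-type problem with no moment condition on the branching beyond finite means. Theorem \ref{thm_CBI} treats aperiodic supercritical CBI processes whose immigration has a logarithmic moment. On the event of growth, $\cT$ is generated by
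\[
 W=\lim_{n\to\infty}\frac{u\cdot X_n}{a_n}\qquad\text{and}\qquad w_v=\lim_{n\to\infty}v\cdot\ee^{-n\tB}X_n,\quad v\in\cV .
\]
Here $u$ is the left Perron vector, $(a_n)$ is a Seneta--Heyde norming, and $\cV$ is a subspace given by an integral test. Theorem \ref{thm_GW} is the corresponding statement for Galton--Watson processes, where neither aperiodicity nor non-degeneracy is needed. Theorem \ref{thm_trivial} shows that $\cT$ is trivial for all other irreducible aperiodic CBI processes with non-zero immigration. Corollary \ref{cor} identifies the Poisson boundary. Its dimension is not a function of the mean matrix: the threshold $s/2$ of the finite variance theory can fail in both directions, see Remark \ref{rem_examples}.

Section \ref{sec_CBI} contains the definitions and a discrete time framework that covers both classes of processes. The theorems are stated and proved in Section \ref{sec_main}. The three appendices deal with the limits $W$ and $w_v$, with backward orbits of the cumulant map, and with aperiodicity.

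The main difficulty is that the fluctuations of $X_t$ need not lie in any domain of attraction, so no central or local limit theorem is available. Two arguments replace them. First, we show that all weak limits of characters $\ee^{\ii\vartheta_n\cdot X_n}$ with small frequencies are functions of $W$ and the $w_v$. This rests on a classification of backward orbits in Proposition \ref{pro_orbit}. Second, we pass from characters to arbitrary bounded functions. The set of frequencies at which the characteristic function of $X_n$ is large shrinks at most exponentially fast in volume. Hence there are infinitely many times at which it shrinks regularly, and at those times Plancherel's formula controls the total variation norm, whatever the shape of this set.

Several tools are borrowed. The norming by exponential martingales is the method of Seneta and Heyde \cite{Heyde}. Cutting the frequency domain into shells by iterating the generating function goes back to Dubuc and Seneta \cite{DS}. The set on which we localize $X_n$ is a version of the Bohr sets of additive combinatorics, and the choice of good times is a familiar pigeonhole device. Lemma \ref{lem_binomial} is the usual argument for the zero-two law, cf.\ Foguel \cite{Fog}. For Fourier proofs of absolute continuity of individual martingale limits, see Damek and Mentemeier \cite{DM}.

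We do not treat reducible processes, infinite offspring means or unbounded harmonic functions. For CBI processes without immigration we make no claim on the event $\{W=0\}$. For periodic CBI processes we have only the partial result in Remark \ref{rem_periodic}.

\section{Multi-type CBI processes}\label{sec_CBI}

We write $x\cdot y=\sum_jx_jy_j$, also for complex vectors, and $\|x\|$ for the Euclidean norm. Further, $e_1,\dots,e_d$ is the natural basis, $\one=\sum_\ell e_\ell$, and $\min x$ is the smallest coordinate of $x$. Inequalities between vectors are coordinatewise. The norm $\|\cdot\|_\TV$ is the total mass of the variation. The letters $c,C$ without indices denote positive constants that may change from line to line.

\begin{Def}
Let $c_1,\dots,c_d\in\RR_+$, $\beta\in\RR_+^d$, $\tB=(\widetilde b_{j,\ell})\in\RR^{d\times d}$, and let $\nu,\mu_1,\dots,\mu_d$ be measures on $\RR_+^d\setminus\{0\}$ with
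\[
 \int(1\wedge\|r\|)\,\nu(\dd r)<\infty,\quad\int(\|z\|\wedge\|z\|^2)\,\mu_\ell(\dd z)<\infty,\quad\int z_j\,\mu_\ell(\dd z)\leq\widetilde b_{j,\ell}\quad(j\neq\ell).
\]
For $\lambda\in\RR_+^d$ put $\psi(\lambda):=\beta\cdot\lambda+\int(1-\ee^{-\lambda\cdot r})\,\nu(\dd r)$ and
\[
 \varphi_\ell(\lambda):=c_\ell\lambda_\ell^2-\lambda\cdot\tB e_\ell+\int(\ee^{-\lambda\cdot z}-1+\lambda\cdot z)\,\mu_\ell(\dd z),
\]
and let $\Phi^t(\lambda)$ solve $\partial_t\Phi^t=-\varphi(\Phi^t)$, $\Phi^0=\lambda$. A CBI process is a Markov process on $\RR_+^d$ whose transition probabilities $P_t(x)=P_t(x,\cdot)$ satisfy
\[
 \int\ee^{-\lambda\cdot y}P_t(x,\dd y)=\exp\Bigl\{-\Phi^t(\lambda)\cdot x-\int_0^t\psi(\Phi^r(\lambda))\,\dd r\Bigr\}.
\]
The transition probabilities obtained by replacing $\psi$ with $0$ are denoted by $Q_t(x)$.
\end{Def}

These are the admissible parameters of \cite[Section 2]{BPP}, written in terms of $\tB$.

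\begin{Def}
A CBI process is irreducible if $\tB$ is irreducible, and then it is supercritical if $s>0$. It is aperiodic if for every sufficiently small $y\in\RR_+^d$ there are $x$ and $t$ such that $Q_t(x)$ and $Q_t(x+y)$ are not mutually singular.
\end{Def}

Aperiodicity excludes arithmetic invariants, such as the fractional part of a Yule process started from a real number. It holds, for instance, if all $c_\ell$ are positive, if each type satisfies Grey's condition, or if some $\mu_\ell$ has an absolutely continuous component, see Lemma \ref{lem_sufficient}.

\begin{Def}
Let $D=\RR_+^d$ or $D=\ZZ_+^d$, and let $Q$ be a probability kernel on $D$ with $Q(x+y)=Q(x)*Q(y)$. Suppose that random vectors $\xi_\ell$ with laws $Q(e_\ell)$ are integrable, and that the matrix $M$ with columns $\EE\xi_\ell$ is primitive. Let $I$ be a $D$-valued random vector. A branching chain is a Markov chain $(Z_n)$ whose transition kernel is $Q(x)$ convolved with the law of $I$.
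\end{Def}

We write $(\cF_n)$ for the filtration of $(Z_n)$, $(Y_n)$ for the chain with $I=0$, and $Q_n$ for the $n$-step kernel of the latter. The chain started from $x$ is the independent sum of $Y$ started from $x$ and of the chain started from $0$.

A positively regular Galton--Watson process with finite means is a branching chain with $I=0$. An irreducible CBI process observed at integer times is a branching chain with $M=\ee^{\tB}$ and $I$ distributed as $P_1(0)$. In this case
\begin{equation}\label{log}
 \EE\log^+\|I\|<\infty\qquad\Longleftrightarrow\qquad\int\log^+\|r\|\,\nu(\dd r)<\infty .
\end{equation}
Indeed, the two conditions say that $-\log\EE\ee^{-2^{-n}\one\cdot I}$ and $\psi(2^{-n}\one)$ are summable in $n$, and these sequences are comparable.

Let $\rho$ be the Perron root of $M$, and let $u,\tu$ be positive vectors with $M^\top u=\rho u$, $M\tu=\rho\tu$ and $u\cdot\tu=1$. Put $\eta_\ell:=\xi_\ell-\EE\xi_\ell$, and let $\eta$ be $\eta_\ell$ with an independent, uniformly chosen index $\ell$. Let $\cH$ be the smallest $M$-invariant subspace that contains $\eta$ almost surely, and let $\pr$ be the orthogonal projection onto $\cH$. Then $Y_n-M^nY_0\in\cH$. Fix $m\geq d$ such that all entries of $M^m$ are positive. The supports of $M^j\eta$, $0\leq j<m$, span $\cH$. It follows that
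\begin{equation}\label{span}
 \text{if $Y_0=\one$, $n\geq m$ and $\theta\cdot Y_n$ is a.s.\ constant, then $\theta\perp\cH$,}
\end{equation}
because the martingale increments $\theta\cdot M^{n-1-k}(Y_{k+1}-MY_k)$ vanish, while each type is present in $Y_k$ with positive probability.

Put $\Phi_\ell(\lambda):=-\log\EE\ee^{-\lambda\cdot\xi_\ell}$, and let $\Phi^k$ be the $k$th iterate of $\Phi$. The map $\Phi$ is increasing, concave and continuously differentiable on $\RR_+^d$, with derivative $M^\top$ at $0$. All coordinates of $\Phi^m(e_\ell)$ are positive, so Markov's inequality for $\ee^{-Z_{n+m,\ell}}$ gives
\begin{equation}\label{min}
 \PP(\min Z_{n+m}\leq c\|Z_n\|\mid\cF_n)\leq d\,\ee^{-c\|Z_n\|}.
\end{equation}

In the supercritical case we work under the following assumption:
\begin{equation}\label{A}
 \rho>1,\quad\EE\log^+\|I\|<\infty,\quad\text{and either $\cH=\RR^d$, or $I=0$ and $Z_0$ is non-random.}
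\end{equation}
Under \eqref{A} the vector $Z_n-\pr Z_n$ is non-random. We fix $1<\kappa<\gamma<\rho$ such that all eigenvalues of $M$ other than $\rho$ have modulus less than $\kappa$. The logarithmic moment yields
\begin{equation}\label{imm}
 \sum_{k\geq0}\EE\bigl(1\wedge r\gamma^{-k/2}\|I\|\bigr)\to0\qquad\text{as }r\downarrow0 .
\end{equation}
Since $\Phi(tu)\geq tu$ for small $t>0$, for each $\delta>0$ there is $c>0$ such that
\begin{equation}\label{stay}
 \Phi^k(\lambda)\geq c\one\qquad\text{whenever $k\geq m$ and $\|\lambda\|\geq\delta$.}
\end{equation}
The next two lemmas are proved in Appendix \ref{app_limits}.

\begin{Lem}\label{lem_norming}
Assume \eqref{A}. There are positive vectors $\lambda_n$, $n\geq0$, depending only on $Q$, such that $\lambda_n=\Phi(\lambda_{n+1})$ and $a_n:=1/(\tu\cdot\lambda_n)$ satisfies
\[
 \gamma\leq a_{n+1}/a_n\leq\rho,\qquad a_{n+1}/a_n\to\rho,\qquad a_n\lambda_n\to u .
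\]
Almost surely, $W:=\lim_nu\cdot Z_n/a_n$ exists, $\Xi:=\sup_n\|Z_n\|/a_n$ is finite, and $Z_n\to0$ on $\{W=0\}$. If $I=0$ and $Z_0$ is non-random, then $\EE(\ee^{-W}\mid\cF_n)=\ee^{-\lambda_n\cdot Z_n}$, and $\EE\,\Xi^r<\infty$ for $0<r<1$.
\end{Lem}

We call $\cS:=\{W>0\}$ the event of growth. It has probability one if $\PP(I\neq0)>0$. The geometric growth of $(a_n)$ gives
\begin{equation}\label{geom}
 \sum_na_n\bigl(1\wedge(x/a_n)^2\bigr)\leq Cx,\qquad x\geq0 .
\end{equation}

Let $\Pi$ be the spectral projection of $M$ associated with all eigenvalues other than $0$ and $\rho$, and let $\cE$ be the range of $\Pi^\top$. The matrix $M^\top$ is invertible on $\cE$. For $v\in\cE$ put $v_n:=(M^\top)^{-n}v$, and define the $M^\top$-invariant subspace
\begin{equation}\label{V}
 \cV:=\Bigl\{v\in\cE:\ \sum_na_n\,\EE\bigl(1\wedge(v_n\cdot\eta)^2\bigr)<\infty\Bigr\}.
\end{equation}

\begin{Lem}\label{lem_mart}
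Assume \eqref{A}.

{\rm(i)} For $v\in\cV$, the limit $w_v:=\lim_nv_n\cdot Z_n$ exists almost surely. If $I=0$ and $Z_0$ is non-random, it also exists in $L_1$. If $\cH=\RR^d$, then $\sum_na_n\|v_n\|^2<\infty$.

{\rm(ii)} For a CBI process put $v_t:=\ee^{-t\tB^\top}v$. Then $\cV$ consists of the vectors $v\in\RR^d$ such that $v\cdot\tu=0$ and
\begin{equation}\label{test}
 \sum_{\ell=1}^d\int_0^\infty a_{\lfloor t\rfloor}\Bigl[c_\ell v_{t,\ell}^2+\int\bigl(1\wedge(v_t\cdot z)^2\bigr)\,\mu_\ell(\dd z)\Bigr]\dd t<\infty .
\end{equation}
\end{Lem}

We write $w$ for the vector of the variables $w_v$, where $v$ runs through a basis of $\cV$, and we put $\cW:=\sigma(W,w)$.

We also need complex arguments. Let $\cK:=\{-\alpha+\ii\theta:\alpha\in\RR_+^d,\ \theta\in\cH\}$. For $\zeta\in\cK$ near $0$, put
\[
 \Lambda_\ell(\zeta):=\log\EE\ee^{\zeta\cdot\xi_\ell},\qquad\Psi(\zeta):=\Re\Lambda(\zeta)+\ii\pr\Im\Lambda(\zeta)\in\cK .
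\]
The cumulant map $\Psi$ is continuous, and $\|\Psi(\zeta)\|\leq L\|\zeta\|$ for some $L\geq1$. Under \eqref{A}, up to a non-random factor of modulus one,
\begin{equation}\label{affine}
 \EE(\ee^{\zeta\cdot Z_{n+1}}\mid\cF_n)=\ee^{\Psi(\zeta)\cdot Z_n}\,\EE\ee^{\zeta\cdot I}.
\end{equation}
For a small $\vare>0$, let $\cK_\vare$ and $\Theta$ be the closed balls of radius $\vare$ around $0$ in $\cK$ and in $\cH$. Put
\[
 S_n:=\{\vartheta\in\Theta:\Psi^k(\ii\vartheta)\in\cK_\vare\text{ for }0\leq k\leq n\},\qquad n\in\ZZ,
\]
so that $S_n=\Theta$ for $n\leq0$.

\begin{Lem}\label{lem_cumulant}
Assume \eqref{A}. One can fix $\vare>0$ such that the following hold for all $j,T\in\ZZ_+$.

{\rm(i)} If $\zeta,\Psi(\zeta),\dots,\Psi^j(\zeta)\in\cK_\vare$, then $\|\zeta\|\leq C\gamma^{-j/2}$.

{\rm(ii)} If $\vartheta\in\Theta\setminus S_{T-j-2m}$, then $|\EE(\ee^{\ii\vartheta\cdot Z_T}\mid\cF_j)|\leq\ee^{-c\|Z_j\|}$.
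\end{Lem}

\begin{proof}
Let $\zeta=-\alpha+\ii\theta\in\cK$ be small, let $k\in\{1,m\}$, and let $\xi,\xi'$ be independent with law $Q_k(e_\ell)$. Writing $|\EE\ee^{\zeta\cdot\xi}|^2$ as an expectation over $(\xi,\xi')$ and using $-\log(1-x)\geq x$, we get
\begin{equation}\label{dissipation}
 -\Re\Psi^k_\ell(\zeta)-\Phi^k_\ell(\alpha)\geq\tfrac12\,\EE\bigl[\ee^{-\alpha\cdot(\xi+\xi')}\bigl(1-\cos(\theta\cdot(\xi-\xi'))\bigr)\bigr]\geq0 .
\end{equation}
For $k=m$, restrict the expectation to a large ball and use \eqref{span}. This gives
\begin{equation}\label{coercive}
 \|\Re\Psi^m(\zeta)+\Phi^m(\alpha)\|\geq c\|\theta\|^2 .
\end{equation}
Hence $q(\zeta):=\tu\cdot\alpha$ satisfies $q(\Psi(\zeta))\geq\gamma q(\zeta)$ and $q(\Psi^m(\zeta))\geq c\|\zeta\|^2$. Choose $\vare$ such that all this holds for $\|\zeta\|\leq L\vare$. In (i) we may assume $j\geq m$, and then $c\gamma^{j-m}\|\zeta\|^2\leq q(\Psi^j(\zeta))\leq C$.

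In (ii), let $\tau\leq T-j-2m$ be the first index such that $\zeta:=\Psi^\tau(\ii\vartheta)\notin\cK_\vare$. Then $\vare<\|\zeta\|\leq L\vare$, so $\lambda:=-\Re\Psi^m(\zeta)$ has norm at least $c\vare^2$. Immigration only decreases the modulus in (ii). By \eqref{affine} for $Y$, this modulus is therefore at most $\exp\{-\Phi^{T-j-\tau-m}(\lambda)\cdot Z_j\}$, and \eqref{stay} applies.
\end{proof}

The last lemma of this section is proved in Appendix \ref{app_aperiodic}. It does not require supercriticality.

\begin{Lem}\label{lem_smoothing}
{\rm(i)} For an irreducible aperiodic CBI process we have $\cH=\RR^d$, and there is an integer $k$ such that
\[
 \|Q_k(x)-Q_k(x')\|_\TV\leq C\,\frac{1+\|x-x'\|}{\sqrt{\min(x\wedge x')}},\qquad x,x'\in\RR_+^d .
\]

{\rm(ii)} Let $D=\ZZ_+^d$, let $I=0$ and let $Z_0$ be non-random. There is an integer $k$ such that, for each $K$, we have $\|Q_k(x)-Q_k(x')\|_\TV\to0$ as $\min(x\wedge x')\to\infty$, uniformly over $n$ and over atoms $x,x'$ of the law of $Z_n$ with $\|x-x'\|\leq K$.
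\end{Lem}

\section{Main results}\label{sec_main}

We begin with the supercritical case. Equalities of $\sigma$-fields are understood up to null sets. Clearly $\cW\subset\cT$.

\begin{Thm}\label{thm_CBI}
Let $(X_t)$ be an irreducible, aperiodic and supercritical CBI process with an arbitrary initial law and with $\int\log^+\|r\|\,\nu(\dd r)<\infty$. Let $\cV$ be the space of vectors $v\perp\tu$ that satisfy \eqref{test}. Then $\cT$ and $\sigma(W,w)$ have the same trace on $\cS=\{W>0\}$. In particular, if $\psi\neq0$, then
\[
 \cT=\sigma(W,\,w_v:v\in\cV).
\]
Moreover, the law of $(W,w)$ restricted to $\cS$ is absolutely continuous with respect to Lebesgue measure on $(0,\infty)\times\RR^{\dim\cV}$.
\end{Thm}

\begin{Thm}\label{thm_GW}
Let $(Z_n)$ be a supercritical, positively regular multi-type Galton--Watson process with finite means and a non-random initial state, and let $\cV$ be given by \eqref{V}. Then the tail $\sigma$-field of $(Z_n)$ equals $\sigma(W,\,w_v:v\in\cV)$. If $\cH=\RR^d$, then the law of $(W,w)$ restricted to $\cS$ is absolutely continuous.
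\end{Thm}

Absolute continuity shows that none of the $1+\dim\cV$ generators can be omitted when $\PP(\cS)>0$.

\begin{proof}[Proof of Theorems \ref{thm_CBI} and \ref{thm_GW}]
For a CBI process put $Z_n:=X_n$. In both cases \eqref{A} holds, by \eqref{log} and Lemma \ref{lem_smoothing}. We may assume $h:=\dim\cH\geq1$, since otherwise the process is deterministic. We write $|A|$ for the Lebesgue measure of $A\subset\cH$. Let $U$ be an $\cH$-valued random vector, independent of the process, whose characteristic function vanishes outside $\Theta$. A product of Fej\'er densities will do. Put $\widetilde Z_T:=\pr Z_T+U$.

\medskip\noindent\emph{Step 1. Tail variables are insensitive to $U$.}
Let $F$ be a real tail variable with $|F|\leq1$. We show that there are Borel functions $g_T:\cH\to[-1,1]$ such that
\begin{equation}\label{macro}
 g_T(\widetilde Z_T)\to F\qquad\text{in probability on $\cS$.}
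\end{equation}
By the Markov property and martingale convergence, $F=\lim_TF_T(Z_T)$ almost surely, where $F_T(Z_T)=\EE(F\mid Z_T)$ and $|F_T|\leq1$. In particular, $F$ is $\cF_\infty$-measurable. Take $k$ from Lemma \ref{lem_smoothing}. Replacing $F_T$ by the integral of $F_{T+k}$ against the $k$-step kernel, we may assume
\[
 |F_T(x)-F_T(x')|\leq\|Q_k(x)-Q_k(x')\|_\TV .
\]
Let $Z_T^*$ be a point nearest to $Z_T+U$ in $\RR_+^d$ in the CBI case, and in the support of $Z_T$ in the Galton--Watson case. It can be chosen as a Borel function of $\widetilde Z_T$, and $\|Z_T^*-Z_T\|\leq2\|U\|$. By \eqref{min}, $\min Z_T\to\infty$ in probability on $\cS$. Lemma \ref{lem_smoothing} now gives $F_T(Z_T^*)-F_T(Z_T)\to0$ in probability on $\cS$, which is \eqref{macro}.

\medskip\noindent\emph{Step 2. Limits of characters.}
Let $G$ be bounded and $\cF_\infty$-measurable, vanish outside $\cS$, and satisfy $\EE(G\mid\cW)=0$. We claim that
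\begin{equation}\label{sup}
 \sup_{\vartheta\in\Theta}|\EE(G\,\ee^{\ii\vartheta\cdot Z_T})|\to0\qquad\text{as }T\to\infty .
\end{equation}
By weak compactness, it is enough to show that $\chi\ind_\cS$ is $\cW$-measurable whenever $\chi$ is a weak limit in $L_2(\cF_\infty)$ of $\ee^{\ii\vartheta_T\cdot Z_T}$ along a subsequence, with $\vartheta_T\in\Theta$.

Suppose first that, for every $j$, we have $\vartheta_T\notin S_{T-j}$ for all large $T$ in the subsequence. Lemma \ref{lem_cumulant}(ii) gives $|\EE(\chi\mid\cF_j)|\leq\ee^{-c\|Z_j\|}$ for all $j$. Hence $\chi=0$ on $\cS$.

Otherwise there is $n_0$ such that $\vartheta_T\in S_{T-n_0}$ along a further subsequence. By a diagonal argument we may assume that
\[
 \Psi^{T-n}(\ii\vartheta_T)\to\zeta_n=-\alpha_n+\ii\theta_n\in\cK_\vare,\qquad n\geq n_0 .
\]
Then $\zeta_n=\Psi(\zeta_{n+1})$. By \eqref{affine}, $\EE(\chi\mid\cF_n)=b_n\ee^{\zeta_n\cdot Z_n}$ with constants $|b_n|\leq1$. We apply Proposition \ref{pro_orbit} with $y=\pr Z_n$, whose norm is at most $\Xi a_n$. Since $Z_n-\pr Z_n$ is non-random, we obtain almost surely
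\[
 \chi=\lim_nb_n'\exp\{-qW+\ii p_nW+\ii w_v\},
\]
where $q\geq0$, $v\in\cV$, and $(b_n')$, $(p_n)$ are bounded non-random sequences. Passing to a subsequence along which both converge shows that $\chi$ is $\cW$-measurable.

\medskip\noindent\emph{Step 3. Events of regular growth.}
Put $\Omega_n:=\{u\cdot Z_k\geq\gamma^k\text{ for all }k\geq n\}$. By Lemma \ref{lem_norming}, these events increase to $\cS$ almost surely. Choose $\gamma'\in(\gamma,\rho)$ and $t>0$ with $\Phi(tu)\geq\gamma'tu$. Markov's inequality for $\ee^{-tu\cdot Z_{k+1}}$ gives
\[
 \PP(u\cdot Z_k\geq\gamma^k,\ u\cdot Z_{k+1}<\gamma^{k+1})\leq\ee^{-t(\gamma'-\gamma)\gamma^k}.
\]
So, for $j\geq n$, the event $\Omega_n$ differs from $\{u\cdot Z_k\geq\gamma^k\text{ for }n\leq k\leq j\}\in\cF_j$ by an event of probability at most $C\ee^{-c\gamma^j}$. Consequently, if $G'$ is $\cF_j$-measurable, $|G'|\leq1$, $|\chi|\leq1$ and $|\EE(\chi\mid\cF_j)|\leq\ee^{-c\|Z_j\|}$, then, with a new constant $c$,
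\begin{equation}\label{decay}
 |\EE(G'\chi\,\ind_{\Omega_n})|\leq C\ee^{-c\gamma^j}.
\end{equation}

\medskip\noindent\emph{Step 4. Good times and localization.}
The set $S_N$ contains the ball of radius $\vare L^{-N}$. With $K:=2L^h$, the sequence $K^N|S_N|$ therefore tends to infinity, and it has infinitely many record indices. From now on $N$ runs through them, so that
\begin{equation}\label{record}
 |S_{N-j}|\leq K^j|S_N|,\qquad j\geq0 .
\end{equation}

Fix $\delta>0$, and put $T:=N-l$ with an integer $l$ to be chosen. For $\vartheta\in S_N$ and $k\leq T$, Lemma \ref{lem_cumulant}(i) gives $\|\Psi^k(\ii\vartheta)\|\leq C\gamma^{-(N-k)/2}$. By \eqref{affine},
\[
 |\EE\ee^{\ii\vartheta\cdot\widetilde Z_T}|=|\EE\ee^{\ii\vartheta\cdot U}|\;|\EE\ee^{\Psi^T(\ii\vartheta)\cdot Z_0}|\prod_{k=0}^{T-1}|\EE\ee^{\Psi^k(\ii\vartheta)\cdot I}| .
\]
By \eqref{imm} and dominated convergence, we can fix $l$ so large that the square of this quantity is at least $1-\delta$ for all $N\geq l$ and $\vartheta\in S_N$. Put
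\[
 k_N(y):=\frac1{|S_N|}\int_{S_N}\cos(\vartheta\cdot y)\,\dd\vartheta\leq1,\qquad y\in\cH .
\]
For an independent copy $\widetilde Z_T'$ we have $\EE k_N(\widetilde Z_T-\widetilde Z_T')\geq1-\delta$. Hence $\EE k_N(\widetilde Z_T-y_N)\geq1-\delta$ for some $y_N\in\cH$. By Markov's inequality and Plancherel's formula, the set $A_N:=\{y:k_N(y-y_N)\geq1/2\}$ satisfies
\begin{equation}\label{Bohr}
 \PP(\widetilde Z_T\notin A_N)\leq2\delta,\qquad|A_N|\leq4\|k_N\|_2^2\leq\frac{4(2\pi)^h}{|S_N|}.
\end{equation}

\medskip\noindent\emph{Step 5. From characters to total variation.}
For a bounded real $\cF_\infty$-measurable $G$, let $f_T^G$ be the density of the signed measure $\EE(G;\widetilde Z_T\in\cdot)$. Its Fourier transform vanishes outside $\Theta$ and is bounded in modulus by $|\EE(G\ee^{\ii\vartheta\cdot Z_T})|$. Fix $n$, and suppose that $|G|\leq1$, that $G$ vanishes outside $\Omega_n$, and that $\EE(G\mid\cW)=0$. We prove that
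\begin{equation}\label{L1}
 \liminf_{T\to\infty}\|f_T^G\|_1=0 .
\end{equation}
Keep $\delta$, $l$ and $T=N-l$ from Step 4. In this step constants may depend on $n$ and $l$.

Put $G_k:=\ind_{\Omega_n}\EE(G\mid\cF_k)$, and let $J\geq\max(n,k)$. The set $\Theta\setminus S_{T-J-2m}$ is the union of the shells $S_{T-j-1-2m}\setminus S_{T-j-2m}$, $j\geq J$. On each shell we use Lemma \ref{lem_cumulant}(ii), \eqref{decay} and \eqref{record}, and we get
\begin{equation}\label{shells}
 \int_{\Theta\setminus S_{T-J-2m}}|\EE(G_k\ee^{\ii\vartheta\cdot Z_T})|\,\dd\vartheta\leq R_J|S_N|,\qquad R_J:=C\sum_{j\geq J}K^j\ee^{-c\gamma^j}.
\end{equation}
Note that $R_J\to0$ as $J\to\infty$. The same estimate holds with $\ind_{\Omega_n}$ in place of $G_k$ and $J=n$. Together with \eqref{record} and Fourier inversion, it gives $\|f_T^{\ind_{\Omega_n}}\|_\infty\leq C|S_N|$. By the Cauchy--Schwarz inequality, $(f_T^{G-G_k})^2\leq f_T^{\ind_{\Omega_n}}f_T^{(G-G_k)^2}$, whence
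\[
 \|f_T^{G-G_k}\|_2^2\leq C|S_N|\,\EE(G-G_k)^2 .
\]
Now apply Plancherel's formula to $f_T^G$. On $S_{T-J-2m}$ we use \eqref{record}. On its complement we write $G=G_k+(G-G_k)$ and use \eqref{shells} and the last display. This yields
\[
 \frac{\|f_T^G\|_2^2}{|S_N|}\leq CK^J\sup_{\vartheta\in\Theta}|\EE(G\ee^{\ii\vartheta\cdot Z_T})|^2+CR_J+C\,\EE(G-G_k)^2 .
\]
Let $N\to\infty$, then $J\to\infty$, then $k\to\infty$. By \eqref{sup} we get $\|f_T^G\|_2^2=o(|S_N|)$. By \eqref{Bohr},
\[
 \|f_T^G\|_1\leq2\delta+|A_N|^{1/2}\|f_T^G\|_2=2\delta+o(1).
\]
As $\delta$ was arbitrary, \eqref{L1} follows.

\medskip\noindent\emph{Step 6. Identification of the tail $\sigma$-field.}
Let $F$ be as in Step 1. With the convention $0/0=0$, put
\[
 F^{(n)}:=\frac{\EE(F\ind_{\Omega_n}\mid\cW)}{\PP(\Omega_n\mid\cW)},\qquad G:=\tfrac12(F-F^{(n)})\ind_{\Omega_n}.
\]
Then $G$ satisfies the conditions of Step 5. By \eqref{macro}, $\EE(GF)=\lim_T\int g_Tf_T^G$, and this limit is $0$ by \eqref{L1}. Also $\EE(GF^{(n)})=0$, so $\EE G^2=0$. Thus $F=F^{(n)}$ on $\Omega_n$, and $F\ind_\cS=\ind_\cS\limsup_nF^{(n)}$ is $\cW$-measurable. In the Galton--Watson case, $Z_T=0$ eventually outside $\cS$, so $F=\lim_TF_T(0)$ is constant there. This proves the statements about the tail $\sigma$-field.

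\medskip\noindent\emph{Step 7. Absolute continuity.}
Assume $\cH=\RR^d$. For $\omega=(p,v)\in\RR\times\cV$ put $L_\omega:=pW+w_v$ and $A\omega:=(p/\rho,v_1)$. The linear map $A$ is invertible, and $A^k\to0$ by Lemma \ref{lem_mart}(i). The variable $L_\omega$ equals $L_{A^k\omega}$ computed for the chain restarted at time $k$.

Consider first the chain $Y$ with $Y_0=\one$, and suppose that $L_\omega$ is almost surely constant. If $p\neq0$, then $W$ is integrable, and $\EE(W\mid\cF_m)=g\cdot Y_m$ for some non-zero $g\in\RR_+^d$. Conditioning $L_\omega$ on $\cF_m$ and using \eqref{span} gives $pg+v_m=0$. This is impossible, as $v_m\cdot\tu=0$. So $p=0$, and the same conditioning gives $v=0$. Thus the law of $(W,w)$ is not carried by an affine hyperplane. Hence there is $r>0$ such that $|\EE\ee^{\ii L_\omega}|<1$ for $0<\|\omega\|\leq r$.

By the branching property, for $Y_0=x$ we have $|\EE\ee^{\ii L_\omega}|=\ee^{-b(\omega)\cdot x}$ with $b(\omega)\in[0,\infty]^d$. The Markov property gives $b(\omega)\geq\Phi^k(b(A^k\omega)\wedge\one)$. For $\|\omega\|\geq r$, let $k$ be the first index with $\|A^k\omega\|\leq r\|A^{-1}\|^{-m}$. Then $k\geq m$, and $A^k\omega$ lies in a fixed compact subset of $\{0<\|\cdot\|\leq r\}$. By \eqref{stay}, $b(\omega)\geq c\one$ whenever $\|\omega\|\geq r$.

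Return to the chain $Z$. For a small fixed $\delta>0$, large $\|\omega\|$ and $j:=\lfloor\delta\log\|\omega\|\rfloor$, we have $\|A^j\omega\|\geq r$. Hence $|\EE(\ee^{\ii L_\omega}\mid\cF_j)|\leq\ee^{-c\|Z_j\|}$. By \eqref{decay}, $\EE(\ee^{\ii L_\omega}\ind_{\Omega_n})$ decays faster than any power of $\|\omega\|$. So $(W,w)$ has a density on each $\Omega_n$, and therefore on $\cS$.
\end{proof}

Next we treat the remaining processes with immigration.

\begin{Thm}\label{thm_trivial}
Let $(X_t)$ be an irreducible aperiodic CBI process with $\psi\neq0$. If $s\leq0$ or $\int\log^+\|r\|\,\nu(\dd r)=\infty$, then $\|P_t(x)-P_t(y)\|_\TV\to0$ as $t\to\infty$ for all $x,y$. Consequently, all bounded space-time harmonic functions are constant, and $\cT$ is trivial for every initial law.
\end{Thm}

\begin{proof}
We may take $y=0$. Write the process started from $x$ as an independent sum $Y+X^0$, where $Y$ has no immigration and $X^0_0=0$. Put $b_n:=1+\ee^{sn}$, so that $\EE(1+\|Y_n\|)\leq Cb_n$. We claim that $\limsup_n\|X^0_n\|/b_n^2=\infty$ almost surely.

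If the logarithmic moment is infinite, the claim follows from \eqref{log} and the Borel--Cantelli lemma, because $(X^0_n)_{n\geq1}$ dominates a sequence of independent copies of $I$. If $s\leq0$, then $(b_n)$ is bounded. The law of $X^0_2$ is infinitely divisible. It is non-degenerate, since $\cH\neq\{0\}$ and all coordinates of $\EE X^0_1$ are positive. Hence it has unbounded support, and $(X^0_{2n})_{n\geq1}$ dominates a sequence of independent copies of $X^0_2$. This proves the claim.

By the claim and \eqref{min}, the time $\sigma:=\inf\{n:\min X^0_n\geq Kb_n^2\}$ is almost surely finite for every $K$. It is independent of $Y$. The Markov property at $\sigma$ and Lemma \ref{lem_smoothing}(i) give
\[
 \|P_t(x)-P_t(0)\|_\TV\leq2\PP(\sigma>t-k)+C\,\EE\frac{1+\|Y_\sigma\|}{\sqrt K\,b_\sigma}\leq2\PP(\sigma>t-k)+\frac C{\sqrt K}.
\]
Let $t\to\infty$ and then $K\to\infty$.
\end{proof}

A bounded Borel function $f$ is harmonic if $P_tf=f$ for all $t$.

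\begin{Cor}\label{cor}
In the setting of Theorem \ref{thm_CBI}, suppose that $\psi\neq0$.

{\rm(i)} As $t\to\infty$, $\|P_t(x)-P_t(y)\|_\TV$ converges to the total variation norm of the difference between the laws of $(W,w)$ for $X_0=x$ and for $X_0=y$.

{\rm(ii)} Put $\tau:=s^{-1}\log W$, and let $w^*$ be the vector of the variables $w_{v_\tau}$, where $v$ runs through a basis of $\cV$. For any initial law, the limits $\lim_nf(X_n)$ of bounded harmonic functions $f$ are exactly the bounded Borel functions of $w^*$. Thus the Poisson boundary is $\RR^{\dim\cV}$ with an absolutely continuous measure. All bounded harmonic functions are constant if and only if $\cV=\{0\}$.
\end{Cor}

\begin{proof}
(i) By the Markov property and backward martingale convergence, the limit is the distance between the two path laws restricted to $\cT$. Apply Theorem \ref{thm_CBI} with the initial law $(\delta_x+\delta_y)/2$.

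(ii) By \eqref{test}, $\cV$ is invariant under $v\mapsto v_t$ for all real $t$. Let $\mathsf s_r$ denote the time shift. We claim that, almost surely,
\begin{equation}\label{shift}
 W\circ\mathsf s_r=\ee^{sr}W,\qquad w_{v_r}\circ\mathsf s_r=w_v .
\end{equation}
It suffices to take $r\in[0,1]$. By Jensen's inequality, the bound \eqref{onestep} of Appendix \ref{app_limits} remains true with $Y_1$ replaced by $\ee^{(1-r)\tB}Y_r$. Its right-hand side tends to $0$ for $x=X_n$, both when $\theta=v_{n+1}$ and when $\theta=u/a_n$. The immigrants of $(n,n+r]$ are negligible, since $\theta\to0$. Hence $\theta\cdot(\ee^{(1-r)\tB}X_{n+r}-MX_n)\to0$ in probability, which is \eqref{shift}.

So $w^*$ is shift invariant, and $\tau\circ\mathsf s_r=\tau+r$. For bounded Borel $g$, the function $x\mapsto\EE(g(w^*)\mid X_0=x)$ is harmonic, with limit $g(w^*)$. The vector $w^*$ has a density, because $(\tau,w^*)$ is a diffeomorphic image of $(W,w)$.

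Conversely, let $f$ be bounded and harmonic, put $F:=\lim_nf(X_n)$, and let $\pi$ be the initial law. Theorem \ref{thm_CBI}, applied with the initial law $\int_0^\infty\ee^{-r}\pi P_r\,\dd r$, gives a bounded $g$ such that $F=g(\tau,w^*)$ under that law. Under $\pi$ we get $F=F\circ\mathsf s_r=g(\tau+r,w^*)$ almost surely, for almost every $r>0$. By Fubini's theorem, $F=\lim_{R\to\infty}R^{-1}\int_0^Rg(r,w^*)\,\dd r$. If $\cV=\{0\}$, the choice $\pi=(\delta_x+\delta_y)/2$ gives $f(x)=f(y)$.
\end{proof}

\begin{Rem}\label{rem_examples}
Under the $x\log x$ condition, $\ee^{-sn}u\cdot Y_n$ has a non-trivial limit by \cite[Theorem 1.3]{KPR}, so $a_n$ is of order $\ee^{sn}$. If an aperiodic process has measures $\mu_\ell$ with second moments, Lemma \ref{lem_mart} shows that $\cV$ is the real span of the generalized left eigenspaces with $\Re\lambda\in(s/2,s)$. Without second moments this answer can fail in both directions. The two examples below are aperiodic by Lemma \ref{lem_sufficient}(a).

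(a) Let $c_\ell=0$, and let $\mu_\ell$ have the density $z^{-1-\alpha_\ell}$ on the $\ell$th axis, with $\alpha_\ell\in(1,2)$. Then \eqref{test} reads $\sum_\ell\int_0^\infty\ee^{st}|v_{t,\ell}|^{\alpha_\ell}\,\dd t<\infty$. A real left eigenvector $v$ with eigenvalue $\lambda<s$ belongs to $\cV$ if and only if $\alpha_\ell\lambda>s$ for every $\ell$ with $v\cdot e_\ell\neq0$. So the Liouville property can hold although there are eigenvalues far above $s/2$.

(b) Let $d=2$, $c_1=c_2=1$ and $\tB=\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$, whose eigenvalues are $s=4$ and $2$. If $\mu_1=\mu_2=0$, then $\cV=\{0\}$. Now let $\mu_1=\mu_2$ be the image of $\frac12r^{-2}(\log r)^{-3/2}\,\dd r$, $r>\ee$, under $r\mapsto r\one$. Then $\varphi_\ell(r\one)\geq-4r+cr(\log(1/r))^{-1/2}$ for small $r$. The vectors $\lambda_n$ constructed in Appendix \ref{app_limits} are multiples of $\one$, and we get $a_n\leq C\ee^{4n-c\sqrt n}$. Hence $v=e_1-e_2$ satisfies \eqref{test}. With the same mean matrix, the heavy jumps have created a new coordinate of the boundary.
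\end{Rem}

\begin{Rem}\label{rem_periodic}
Steps 2--7 use only \eqref{A}. So for any CBI process that satisfies \eqref{A}, periodic or not, every limit in probability of $g_n(X_n)$ with Lipschitz constants of $g_n$ tending to $0$ is a function of $(W,w)$ on $\cS$. Indeed, after truncation, \eqref{macro} is then immediate.
\end{Rem}

\appendix
\vspace*{5mm}
\noindent{\bfseries\Large Appendix}

\section{On the norming and the martingale limits}\label{app_limits}

\begin{proof}[Proof of Lemma \ref{lem_norming}]
We have $\Phi(\lambda)\leq M^\top\lambda$. Choose $\delta>0$ such that $\tu\cdot\Phi(\lambda)\geq\gamma\,\tu\cdot\lambda$ whenever $\tu\cdot\lambda\leq\delta$. For each $T$, choose $r_T$ with $\max_{k\leq T}\tu\cdot\Phi^k(r_Tu)=\delta$. The maximum is attained at $k=T$. Let $\lambda_n$ be the limit of $\Phi^{T-n}(r_Tu)$ along a diagonal subsequence. Then $\lambda_n=\Phi(\lambda_{n+1})$, $\tu\cdot\lambda_0=\delta$ and $\gamma\leq a_{n+1}/a_n\leq\rho$. For fixed $k$ we have $\lambda_n=(M^\top)^k\lambda_{n+k}+o(1/a_n)$. Since $\rho^{-k}(M^\top)^k\to u\tu^\top$, this gives $a_{n+1}/a_n\to\rho$ and $a_n\lambda_n\to u$. As $\Phi$ preserves positive vectors, all $\lambda_n$ are positive.

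For each $j\geq0$, the process
\[
 U_n^{(j)}:=\ee^{-\lambda_{n+j}\cdot Z_n}\prod_{k>n}\EE\ee^{-\lambda_{k+j}\cdot I}
\]
is a bounded martingale, and the products are positive by \eqref{imm}. The case $j=0$ shows that $W$ exists in $[0,\infty]$, and that $U^{(0)}_n=\EE(\ee^{-W}\mid\cF_n)$. Since $\lambda_{n+j}\geq c\rho^{-j}a_n^{-1}\one$, the maximal inequality for $1-U^{(j)}$ gives
\[
 \PP(\Xi>C\rho^j)\leq\PP\bigl(\sup_n\lambda_{n+j}\cdot Z_n>1\bigr)\leq2\,\EE(1-U_0^{(j)})\to0\qquad\text{as }j\to\infty .
\]
If $I=0$ and $Z_0$ is non-random, the right-hand side is at most $C/a_j=\rho^{-j+o(j)}$, which gives the moments of $\Xi$. Finally, the event $\{W=0\}$ does not change when the chain is restarted at time $n$. Hence $\PP(W=0\mid\cF_n)\leq\ee^{-\lambda_0\cdot Z_n}$, and $Z_n\to0$ on $\{W=0\}$ by L\'evy's zero-one law.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_mart}]
The convex function $\Upsilon(x):=\sqrt{1+x^2}-1$ is comparable with $x^2\wedge|x|$, and
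\begin{equation}\label{Taylor}
 \Upsilon(x+y)\leq\Upsilon(x)+\Upsilon'(x)y+C\Upsilon(y).
\end{equation}
For $Y_0=x$ and $\theta\in\RR^d$, it follows that
\begin{equation}\label{onestep}
 \EE\Upsilon(\theta\cdot(Y_1-Mx))\leq C(1+\|x\|)\,\EE\Upsilon(\theta\cdot\eta).
\end{equation}
Indeed, by Jensen's inequality we may round the coordinates of $x$ up to integers, and then we add the independent centred terms one at a time.

Let $v\in\cE$ and $y\in\RR^d$. Read backwards, the sequence $(v_n\cdot y)$ satisfies a linear recurrence of order less than $d$, whose characteristic roots have modulus less than $\kappa$. Therefore
\begin{equation}\label{backward}
 |v_n\cdot y|\leq C\kappa^k\max_{1\leq j\leq d}|v_{n+k+j}\cdot y|,\qquad n,k\geq0 .
\end{equation}
If $N$ is the last index with $|v_N\cdot y|>1$, this gives $\sum_{n\leq N}a_n|v_n\cdot y|\leq Ca_N$. Hence
\begin{equation}\label{upgrade}
 \sum_na_n\Upsilon(v_n\cdot y)\leq C\sum_na_n\bigl(1\wedge(v_n\cdot y)^2\bigr).
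\end{equation}

(i) Let $v\in\cV$, and put $\Sigma(R):=\sum_na_n\EE\Upsilon(v_n\cdot\eta/R)$. By \eqref{upgrade}, $\Sigma(1)<\infty$. By \eqref{backward}, $\Sigma(\kappa^j)\leq C\gamma^{-j}$.

If $\cH=\RR^d$, then $\sum_{j<m}\EE(1\wedge(\theta\cdot M^j\eta)^2)\geq c(1\wedge\|\theta\|^2)$ for all $\theta$. As $v_n\cdot M^j\eta=v_{n-j}\cdot\eta$, we get $\sum_na_n\|v_n\|^2<\infty$. Realize the chain with immigration vectors $I_1,I_2,\dots$. By \eqref{A}, the series $\sum_kv_k\cdot I_k$ then converges almost surely.

The process $N_n:=v_n\cdot Z_n-v\cdot Z_0-\sum_{k\leq n}v_k\cdot I_k$ has conditionally centred increments. Let $\sigma$ be the first $n$ with $\|Z_n\|>Ka_n$. By \eqref{Taylor} and \eqref{onestep},
\[
 \EE\Upsilon(N_{n\wedge\sigma}/R)\leq C\,\Sigma(R)\,\EE(1+\Xi\wedge K).
\]
So the stopped martingale is bounded in $L_1$, and $N_n$ converges almost surely because $\Xi<\infty$. If $I=0$ and $Z_0$ is non-random, take $R=\kappa^j$ and $K=\gamma^j$. The maximal inequality gives, for $0<r<1$,
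\[
 \PP\bigl(\sup_n|N_n|>\kappa^j\bigr)\leq\PP(\Xi>\gamma^j)+C\gamma^{-j}\EE(1+\Xi\wedge\gamma^j)\leq C\gamma^{-rj}.
\]
Choosing $r$ with $\gamma^r>\kappa$ shows that $\sup_n|N_n|$ is integrable.

(ii) Here $M$ is invertible, so $\cE=\{v:v\cdot\tu=0\}$. By \eqref{SDE}, the process $v_t\cdot Y_t$ is a martingale. Its continuous part has quadratic variation $\sum_\ell\int2c_\ell v_{t,\ell}^2Y_{t,\ell}\,\dd t$, and it has jumps $v_t\cdot z$ at rate $\sum_\ell Y_{t,\ell}\,\mu_\ell(\dd z)$. It\^o's formula and \eqref{Taylor} give
\[
 \EE\Upsilon(v_{n+1}\cdot\eta)\leq C\sum_\ell\int_n^{n+1}\Bigl[c_\ell v_{t,\ell}^2+\int\Upsilon(v_t\cdot z)\,\mu_\ell(\dd z)\Bigr]\dd t .
\]
Together with \eqref{upgrade} for $y=\ee^{-r\tB}z$, $0\leq r<1$, this shows that \eqref{test} implies $v\in\cV$.

Conversely, let $v\in\cV$ and $Y_0=\one$. By (i), the martingale $v_t\cdot Y_t$ is uniformly integrable, so its total quadratic variation is finite. After truncating the squared jumps at $1$, the compensator is finite as well. Thus $\sum_\ell\int_0^\infty Y_{t,\ell}\,g_\ell(t)\,\dd t<\infty$ almost surely, where $g_\ell$ is the locally bounded expression in square brackets in \eqref{test}. Choose an event $A\subset\cS$ of positive probability on which this integral is bounded. The proof of \eqref{min} applies uniformly to $Y_t$, $t\in[n+1,n+2]$, in place of $Z_{n+m}$. So $\EE(Y_{t,\ell}\ind_A)\geq ca_{\lfloor t\rfloor}$ for large $t$, and \eqref{test} follows.
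\end{proof}

\section{On backward orbits of the cumulant map}

\begin{Pro}\label{pro_orbit}
Assume \eqref{A}. Let $\zeta_n=-\alpha_n+\ii\theta_n\in\cK_\vare$, $n\geq n_0$, satisfy $\zeta_n=\Psi(\zeta_{n+1})$. Then there are $q\geq0$, $v\in\cV$ and a bounded real sequence $(p_n)$ such that $a_n\alpha_n\to qu$ and
\[
 \theta_n\cdot y=v_n\cdot y+p_n\frac{u\cdot y}{a_n}+o\Bigl(\frac{\|y\|}{a_n}\Bigr),\qquad\text{uniformly in }y\in\cH .
\]
\end{Pro}

\begin{proof}
Throughout, $n$ is large, $y\in\cH$, and all error terms are uniform in $y$. By Lemma \ref{lem_cumulant}(i), $\|\zeta_n\|\leq C\gamma^{-n/2}$.

\medskip\noindent\emph{Step 1. The real parts.}
By \eqref{dissipation}, $\delta_n:=\alpha_n-\Phi(\alpha_{n+1})\geq0$. Fix $k\geq n_0$ such that $\alpha_k\geq\lambda_0$ fails. For $n\geq k$, let $r_n$ be the largest $r$ with $\alpha_n\geq r\lambda_{n-k}$. Since $\alpha_k\geq\Phi^{n-k}(\alpha_n)$, we have $r_n<1$. By concavity of $\Phi$,
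\[
 x_n:=\alpha_n-r_{n+1}\lambda_{n-k}\geq\delta_n\geq0,
\]
so $(r_n)$ is non-increasing. Near $0$, all partial derivatives of $\Phi^m$ are bounded below by a positive constant. Hence
\[
 \alpha_{n-m}\geq\Phi^m(\alpha_n)\geq r_{n+1}\lambda_{n-m-k}+c\|x_n\|\one ,
\]
and so $r_{n-m}-r_{n+1}\geq ca_n\|x_n\|$. Summation gives $\sum_na_n\|x_n\|<\infty$. Therefore $a_n\alpha_n\to qu$ for some $q\geq0$, and $\sum_na_n\|\delta_n\|<\infty$.

By \eqref{coercive}, $c\|\theta_{n+m}\|^2\leq\|\alpha_n-\Phi^m(\alpha_{n+m})\|\leq C\sum_{j<m}\|\delta_{n+j}\|$. Thus $\sum_na_n\|\theta_n\|^2<\infty$.

Put $\omega_n:=\EE(1-\cos(\theta_n\cdot\eta))$. In \eqref{dissipation} with $k=1$, restrict the expectation to $\|\xi\|\leq a_n$ and $\|\xi'\|\leq R$, where $R$ is large and fixed. There the exponential factor is bounded below. Since $1-\cos(x+x')\leq2(1-\cos x)+x'^2$, we obtain
\[
 \omega_n\leq C\Bigl(\|\delta_{n-1}\|+\|\theta_n\|^2+\sum_\ell\PP(\|\xi_\ell\|>a_n)\Bigr).
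\]
By \eqref{geom}, $\sum_na_n\omega_n<\infty$.

Next, $\Lambda_\ell(\zeta_n)=\ii\theta_n\cdot Me_\ell+\log\EE\ee^{-\alpha_n\cdot\xi_\ell+\ii\theta_n\cdot\eta_\ell}$. Linearizing the logarithm costs $O(\|\zeta_n\|^2)=o(1/a_n)$. By dominated convergence, $\EE[(1-\ee^{-\alpha_n\cdot\xi_\ell})|\sin(\theta_n\cdot\eta_\ell)|]=o(1/a_n)$. Hence
\begin{equation}\label{phase}
 \Im\Lambda_\ell(\zeta_n)=\theta_n\cdot Me_\ell+\EE\sin(\theta_n\cdot\eta_\ell)+o(1/a_n).
\end{equation}
Recall also that $\theta_{n-1}\cdot y=\Im\Lambda(\zeta_n)\cdot y$.

\medskip\noindent\emph{Step 2. Removing the ambiguity modulo $2\pi$.}
So far we control $\theta_n\cdot\eta$ only modulo $2\pi$. Let $N(y)$ be the last $n$ with $|\theta_n\cdot y|>1$, and put $N(y):=0$ if there is none. Put $\pi_n:=\PP(N(\eta)>n)$ and $\bar\pi_n:=\pi_n+1/a_n$. By Markov's inequality, $\pi_n\leq C\gamma^{-n/2}$. Define truncated mean matrices by
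\[
 M_ne_\ell:=Me_\ell+\EE(\eta_\ell;\,N(\eta_\ell)\leq n).
\]
Then $M_n\to M$, and the range of $M_n-M$ lies in $\cH$. We have $|\sin x-x|\leq1-\cos x$ for $|x|\leq1$. So \eqref{phase} gives $\theta_{k-1}\cdot y=\theta_k\cdot M_ny+O(\bar\pi_n\|y\|)$ for $n<k\leq n+d$. By iteration,
\begin{equation}\label{window}
 \theta_{n+j}\cdot y=\theta_{n+d}\cdot M_n^{d-j}y+O(\bar\pi_n\|y\|),\qquad0\leq j\leq d .
\end{equation}
The Cayley--Hamilton theorem for $M_n$ now yields
\[
 |\theta_n\cdot y|\leq C\sum_{j=1}^d|\theta_{n+j}\cdot y|+C\bar\pi_n\|y\| .
\]
If $N(y)=n$, then either $\|y\|\geq c/\bar\pi_n$, or $c\leq|\theta_{n+j}\cdot y|\leq1$ for some $j\in\{1,\dots,d\}$. Consequently,
\begin{equation}\label{lastpassage}
 \pi_{n-1}-\pi_n\leq C\sum_{j=1}^d\omega_{n+j}+\PP(\|\eta\|\geq c/\bar\pi_n).
\end{equation}
As $\eta$ is integrable, the last term is $o(\bar\pi_n)$. So $\pi_{n-1}\leq\gamma^{1/4}\pi_n+1/a_n$. Iterating this and using $\pi_n\leq C\gamma^{-n/2}$, we find $\bar\pi_n\leq C/a_n$. We insert this bound in \eqref{lastpassage} and use \eqref{geom}, which gives $\sum_na_n(\pi_{n-1}-\pi_n)<\infty$. Therefore
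\begin{equation}\label{lifted}
 \sum_na_n\pi_n<\infty\quad\text{and}\quad\sum_na_nt_n<\infty,\qquad\text{where }t_n:=\EE\bigl(1\wedge(\theta_n\cdot\eta)^2\bigr).
\end{equation}

\medskip\noindent\emph{Step 3. A convergent linear functional.}
Let $Y,Y'$ be independent chains without immigration, both started from $\one$, with limits $W,W'$. We show that
\begin{equation}\label{converges}
 \theta_{n+j}\cdot(Y_n-Y_n')\quad\text{converges almost surely as $n\to\infty$, for each $j\geq0$.}
\end{equation}
Since $(\zeta_{n+j})_n$ is again a backward orbit, we may take $j=0$. Put $\Delta_n:=\theta_{n+1}\cdot Y_{n+1}-\Im\Lambda(\zeta_{n+1})\cdot Y_n$. Then $\exp\{-\alpha_n\cdot Y_n+\ii\sum_{n_0\leq k<n}\Delta_k\}$ is a bounded martingale, and its modulus tends to $\ee^{-qW}>0$. So the partial sums of $\sum_k\Delta_k$ converge modulo $2\pi$.

By \eqref{phase}, \eqref{lifted} and $\Xi<\infty$, we can write $\Delta_n=\Sigma_n+R_n+o(1)$ almost surely. Given the past, $\Sigma_n$ is a sum of independent terms, $\lfloor Y_{n,\ell}\rfloor$ of which are distributed as
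\[
 \theta_{n+1}\cdot\eta_\ell-\EE(\theta_{n+1}\cdot\eta_\ell;\,|\theta_{n+1}\cdot\eta_\ell|\leq1).
\]
The term $R_n$ comes from the fractional parts of $Y_n$, and $\EE|R_n|\leq C\|\theta_{n+1}\|$. By truncation and Chebyshev's inequality, the conditional probability of $|\Sigma_n|>\delta$ is at most $C\delta^{-2}\|Y_n\|t_{n+1}$ for $\delta\in(0,1)$. These bounds are almost surely summable. The conditional Borel--Cantelli lemma gives $\Delta_n\to0$, and hence $\sum_k\Delta_k$ converges. Let $\Delta_n'$ be the same quantity for $Y'$. As $Y_n-Y_n'\in\cH$, the differences $\Delta_n-\Delta_n'$ are the increments of $\theta_n\cdot(Y_n-Y_n')$. This proves \eqref{converges}.

\medskip\noindent\emph{Step 4. Eliminating the Perron root.}
The matrix $M_n$ has a simple real eigenvalue $\rho_n\to\rho$, with a left eigenvector $u_n\to u$. Let
\[
 P_n(x)=\sum_{j=0}^{d-1}p_{n,j}x^{d-1-j},\qquad p_{n,0}=1,
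\]
be its characteristic polynomial divided by $x-\rho_n$. Then $P_n$ converges to a polynomial $P$ whose roots have modulus less than $\kappa$. All rows of $P_n(M_n)$ are multiples of $u_n^\top$. Put $b_n:=\sum_jp_{n,j}\theta_{n+j}\in\cH$. By \eqref{window}, there are real numbers $\sigma_n$ such that
\[
 b_n\cdot y=\sigma_n\,u_n\cdot y+O(\|y\|/a_n).
\]
If $u\perp\cH$, then $M_n^\top u=\rho u$, so $u_n$ is a multiple of $u$ and the first term vanishes.

Otherwise $W$ is not constant. Indeed, if it were, then $\lambda_n\cdot Y_n$ would be constant by Lemma \ref{lem_norming}, so $\lambda_n\perp\cH$ by \eqref{span}, and $u\perp\cH$ in the limit. Take $y=Y_n-Y_n'$ on the event $\{W\neq W'\}$. Then $b_n\cdot y$ is bounded by \eqref{converges}, $\|y\|/a_n$ is bounded, and $u_n\cdot y/a_n\to W-W'\neq0$. Hence the non-random sequence $a_n\sigma_n$ is bounded. In both cases,
\begin{equation}\label{filter}
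 \|b_n\|\leq C/a_n .
\end{equation}

\medskip\noindent\emph{Step 5. Linearization.}
Put $B_n:=(\theta_{n+j}\cdot y)_{0\leq j<d}$. Then $B_n=A_nB_{n+1}+(b_n\cdot y)e_1$, where $A_n$ is a companion matrix of $xP_n(x)$. The matrices $A_n$ converge to a matrix of spectral radius less than $\kappa$. So, in a suitable operator norm, $\|A_n\|\leq\kappa$ for large $n$. The entries of $B_{N(y)+1}$ are at most $1$ in modulus. By \eqref{filter},
\[
 |\theta_n\cdot y|\leq C\kappa^{N(y)-n}+C\|y\|/a_n\qquad\text{if }N(y)\geq n .
\]
With \eqref{lifted} and $\kappa<\gamma$, this gives
\[
 \EE(|\theta_n\cdot\eta|;\,N(\eta)\geq n)\leq C\sum_{k\geq0}\kappa^k\pi_{n+k-1}+\frac C{a_n}\EE(\|\eta\|;\,N(\eta)\geq n)=o(1/a_n).
\]
Since $\EE\eta_\ell=0$, we conclude that $\EE\sin(\theta_n\cdot\eta_\ell)=o(1/a_n)$. Thus \eqref{phase} becomes
\begin{equation}\label{linear}
 \theta_n\cdot y=\theta_{n+1}\cdot My+o(\|y\|/a_n).
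\end{equation}

\medskip\noindent\emph{Step 6. Spectral decomposition.}
Write $y=\Pi_0y+\Pi y+(u\cdot y)\tu$, where $\Pi_0$ is the spectral projection of $M$ for the eigenvalue $0$. All three terms lie in $\cH$, because spectral projections are polynomials in $M$. As $M^d\Pi_0=0$, \eqref{linear} gives $\theta_n\cdot\Pi_0y=o(\|y\|/a_n)$.

As $\|M^k\Pi\|\leq C\kappa^k$, \eqref{linear} also shows that $\ell_n(y):=\lim_k\theta_{n+k}\cdot M^k\Pi y$ exists for every $n\geq0$, and that $\ell_n(y)=\theta_n\cdot\Pi y+o(\|y\|/a_n)$. We have $\ell_n(y)=\ell_n(\Pi y)=\ell_{n+1}(My)$. Choose $v\in\cE$ with $v\cdot y=\ell_0(y)$ on $\cH$. Since $M$ maps $\Pi\cH$ onto itself, $\ell_n(y)=v_n\cdot y$ for all $n$.

If $u\perp\cH$, put $p_n:=0$. Otherwise $\tu\in\cH$, and we put $p_n:=a_n\theta_n\cdot\tu$. By \eqref{linear}, $a_nb_n\cdot\tu=\rho^{1-d}P_n(\rho)p_n+o(1)$. As $P(\rho)\neq0$, \eqref{filter} shows that $(p_n)$ is bounded. This proves the asserted expansion.

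Finally, $|v_n\cdot\eta|\leq|\theta_n\cdot\eta|+C\|\eta\|/a_n$. So $v\in\cV$ by \eqref{lifted} and \eqref{geom}.
\end{proof}

\section{On aperiodicity}\label{app_aperiodic}

\begin{Lem}\label{lem_binomial}
Let $P,R$ be probability measures on $\RR^d$. If $P\geq\sigma*(\delta_0+R)/2$ for a measure $\sigma$ of mass $p>0$, then $\|P^{*j}*R-P^{*j}\|_\TV\leq2/\sqrt{pj}$.
\end{Lem}

\begin{proof}
The measure $P^{*j}$ is a mixture of probability measures that have $((\delta_0+R)/2)^{*b}$ as a convolution factor, where $b$ is binomial with parameters $j$ and $p$. Moreover,
\[
 \bigl\|((\delta_0+R)/2)^{*b}*(R-\delta_0)\bigr\|_\TV\leq2^{1-b}\binom b{\lfloor b/2\rfloor}\leq\frac2{\sqrt{b+1}},
\]
and $\EE(b+1)^{-1}\leq1/(pj)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_smoothing}]
(i) The mass of $Q_t(x)\wedge Q_t(x+y)$ is non-decreasing in $t$ and in $x$. If it is positive for an integer $t=k$, then $M^ky\in\cH$. As $M$ is invertible, $\cH=\RR^d$.

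For a small $r_0\in(0,1]$, let $E_{k,\ell}$ be the Borel set of those $r\in[0,r_0]$ for which $\sigma:=Q_k(k\one)\wedge Q_k(k\one+re_\ell)$ has mass at least $1/k$. These sets increase to $[0,r_0]$. Fix $k$ such that each of them has Lebesgue measure greater than $3r_0/4$. For $r\in E_{k,\ell}$, apply Lemma \ref{lem_binomial} with $P=Q_k(k\one+re_\ell)$ and $R=Q_k(re_\ell)$. The measure $P^{*j}$ is a factor of $Q_k(x)$ when $\min x\geq2kj$. Therefore
\[
 \|Q_k(x+re_\ell)-Q_k(x)\|_\TV\leq C/\sqrt{\min x}.
\]
Every $r\in[0,r_0/4]$ is a difference of two elements of $E_{k,\ell}$. So the same bound, with $2C$, holds for all such $r$. Finally, both $x$ and $x'$ can be reached from $x\wedge x'$ in at most $C(1+\|x-x'\|)$ steps of this kind.

(ii) Let $\Gamma_n\subset\ZZ^d$ be the group generated by the differences of two atoms of $Q_n(e_\ell)$, $\ell=1,\dots,d$. Every type is a possible child of some type, so $\Gamma_n\subset\Gamma_{n+1}$. An increasing sequence of subgroups of $\ZZ^d$ stabilizes, say at $\Gamma=\Gamma_k$. Each $Q_n(x)$ is carried by one coset of $\Gamma$. Lemma \ref{lem_binomial}, applied to $P=Q_k(e_\ell)$ and to the point masses at the generators, gives
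\[
 \|Q_k(y)*\delta_z-Q_k(y)\|_\TV\to0\qquad\text{as }\min y\to\infty,\quad z\in\Gamma .
\]
Let $x,x'$ be atoms of the law of $Z_n$, and put $y:=x\wedge x'$. Both $Q_k(x)$ and $Q_k(x')$ are carried by the coset that carries $Z_{n+k}$. Hence $Q_k(x-y)$ and $Q_k(x'-y)$ are carried by a common coset. For $\|x-x'\|\leq K$ there are only finitely many such pairs of measures. Convolving them with $Q_k(y)$ and using dominated convergence proves the claim.
\end{proof}

\begin{Lem}\label{lem_sufficient}
A CBI process is aperiodic in each of the following cases.

{\rm(a)} For every $\ell$, $\varphi_\ell(re_\ell)>0$ for large $r$ and $\int^\infty\dd r/\varphi_\ell(re_\ell)<\infty$ (Grey's condition).

{\rm(b)} Some $\mu_\ell$ is not singular with respect to Lebesgue measure on $\RR^d$.
\end{Lem}

\begin{proof}
(a) Put $g(r):=\min_\ell\varphi_\ell(re_\ell)$. Then $\int^\infty\dd r/g(r)<\infty$, and $g(r)/r\to\infty$ because each $\varphi_\ell$ is convex. We have $\partial_j\varphi_\ell\geq-\widetilde b_{j,\ell}$ for $j\neq\ell$. So the largest coordinate $r(t)$ of $\Phi^t(\lambda)$ satisfies $r'\leq-g(r)/2$ almost everywhere, as long as it is large. Hence $\Phi^1$ is bounded. This means that every $Q_1(y)$ has an atom at $0$, while $Q_1(0)=\delta_0$.

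(b) Let $f\leq\mu_\ell$ be a non-zero, finite, absolutely continuous measure. Put $\pi_t(\dd z):=z_\ell\,Q_t(\one,\dd z)$ and
\[
 R_y:=\int_0^1\dd t\int\bigl(\pi_t*Q_t(y)*f\bigr)(\dd z)\,Q_{1-t}(z).
\]
The compensation formula for the jumps in \eqref{SDE} that come from $f$ shows that $R_y$ is absolutely continuous with respect to $Q_1(\one+y)$. Translations are continuous in $L_1$, so $R_y\to R_0\neq0$ in total variation as $y\to0$. Hence $Q_1(\one+y)$ and $Q_1(\one)$ are not mutually singular for small $y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP} M. Barczy, Z. Li and G. Pap, Stochastic differential equation with jumps for multi-type continuous state and continuous time branching processes with immigration, \emph{ALEA} 12 (2015), 129--169.

\bibitem{BPP} M. Barczy, S. Palau and G. Pap, Almost sure, $L_1$- and $L_2$-growth behavior of supercritical multi-type continuous state and continuous time branching processes with immigration, \emph{Sci. China Math.} 63 (2020), 2089--2116.

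\bibitem{BPP2} M. Barczy, S. Palau and G. Pap, Asymptotic behavior of projections of supercritical multi-type continuous state and continuous time branching processes with immigration, \emph{Adv. Appl. Probab.} 53 (2021), 1023--1060.

\bibitem{DM} E. Damek and S. Mentemeier, Absolute continuity of complex martingales and of solutions to complex smoothing equations, \emph{Electron. Commun. Probab.} 23 (2018); arXiv:1804.02209.

\bibitem{DS} S. Dubuc and E. Seneta, The local limit theorem for the Galton--Watson process, \emph{Ann. Probab.} 4 (1976), 490--496.

\bibitem{Fog} S. R. Foguel, More on the ``zero-two'' law, \emph{Proc. Amer. Math. Soc.} 61 (1976), 262--264.

\bibitem{Heyde} C. C. Heyde, Extension of a result of Seneta for the super-critical Galton--Watson process, \emph{Ann. Math. Statist.} 41 (1970), 739--742.

\bibitem{Hoppe} F. M. Hoppe, Supercritical multitype branching processes, \emph{Ann. Probab.} 4 (1976), 393--401.

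\bibitem{KW} V. A. Kaimanovich and W. Woess, Limit distributions of branching Markov chains, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 59 (2023); arXiv:2205.13615.

\bibitem{KS} H. Kesten and B. P. Stigum, Additional limit theorems for indecomposable multidimensional Galton--Watson processes, \emph{Ann. Math. Statist.} 37 (1966), 1463--1481.

\bibitem{KKM} K. Kolesko, A. Ko{\l}odziejska and M. Meiners, Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes, arXiv:2607.22414 (2026).

\bibitem{KPR} A. E. Kyprianou, S. Palau and Y.-X. Ren, Almost sure growth of supercritical multi-type continuous-state branching process, \emph{ALEA} 15 (2018), 409--428.

\bibitem{Loo} J. C. Lootgieter, La $\sigma$-alg\`ebre asymptotique d'une cha\^{\i}ne de Galton--Watson, \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 193--230.

\bibitem{MP} E. Mossel and Y. Peres, Information flow on trees, \emph{Ann. Appl. Probab.} 13 (2003), 817--844.

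\bibitem{Yang} T. Yang, Fluctuations of the linear functionals for supercritical non-local branching superprocesses, arXiv:2503.17929 (2025).

\end{thebibliography}

\end{document}
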